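\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{remark}
\newtheorem{defi}{Definition}
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\cyl}{\mathcal{C}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}

\title[Sharp results for G-L minimizers with prescribed degrees]{Sharp existence and non existence results for Ginzburg-Landau minimizers with prescribed degrees in annular domains}
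\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\dom$ be a smooth annular type domain of conformal ratio $R$. We minimize the Ginzburg-Landau energy $E_\e$ among maps of modulus one on $\p\dom$ with boundary degrees $p,q\geq1$. For every $\dom$ and large $\e$, we prove that a minimizer exists if and only if $p=q$ and $R^p+pR>p-1$. It is then vortexless and unique up to a phase. This proves a conjecture of Dos Santos and Rodiac. If the capacity of $\dom$ exceeds a universal constant, a classification of the same form holds for all $\e$ and all degrees. A minimizer of degrees $(p,p)$ exists for all $\e$ exactly when $\capa(\dom)\geq(2p-1)\pi$. Finally, non existence for $p\neq q$ does not extend to all domains and all $\e$ simultaneously: we construct a global minimizer of degrees $(2,1)$ in an eccentric annulus.
\end{abstract}

\maketitle

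\section{Introduction and main results}

Let $\Omega,\omega\subset\R^2$ be smooth, bounded, simply connected domains with $\overline\omega\subset\Omega$, and let $\dom=\Omega\setminus\overline\omega$. Such an \emph{annular type domain} is conformally equivalent to $\{R<|z|<1\}$ for a unique $R\in(0,1)$, its \emph{conformal ratio}. Its capacity is $\capa(\dom)=-2\pi/\ln R$, so thin domains have large capacity. We study
\[
E_\e(u)=\frac12\int_\dom|\n u|^2+\frac1{4\e^2}\int_\dom(1-|u|^2)^2
\]
on $\J=\{u\in H^1(\dom,\C)\,|\,|u|=1\text{ on }\p\dom\}$. The Dirichlet energy is denoted by $E_\infty$; unless otherwise stated, $\e$ is finite. A map $u\in\J$ has an integer degree $\frac1{2\pi}\int u\wedge\p_\tau u$ on each boundary curve. Here $a\wedge b=\mathrm{Im}(\overline ab)$, both curves are oriented counterclockwise, and the integral is an $H^{1/2}$--$H^{-1/2}$ pairing. Let $\J_{p,q}$ be the set of maps of degree $p$ on $\p\Omega$ and $q$ on $\p\omega$, and put
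\[
m_\e(p,q)=\inf_{\J_{p,q}}E_\e .
\]
The degrees may change under weak convergence, and the question is whether this infimum is attained. The case $pq\leq0$ is elementary, so by conjugation the problem concerns $p,q\geq1$.

Dos Santos and Rodiac \cite{DR} proved two theorems for large $\e$. The first says that $m_\e(p,p)$ is attained provided that
\begin{equation}\tag{H}\label{H}
m_\infty(p,p)<m_\infty(p-1,p-1)+2\pi .
\end{equation}
The second says that $m_\e(p,q)$ is not attained if $p\neq q$ and $\dom$ is a \emph{circular} annulus which is thin enough in terms of $\min(p,q)$. In \cite[Section 5]{DR} they conjecture that the assumptions on the shape and on the size can be removed from the second theorem. They also ask whether $m_\e(p,p)$, $p\geq2$, is attained in thick domains for large $\e$, or even for $\e=\infty$. Our first theorem answers both questions. We use the following terminology.

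\begin{defi}
Let $N\geq1$. We say that $(\dom,\e)$ has \emph{property} $(\mathrm P_N)$ if:
\begin{itemize}
\item for $(p,q)\in\Z^2$, $m_\e(p,q)$ is attained if and only if $p=q$ and $|p|\leq N$;
\item in that case the minimizer is \emph{vortexless} (it has no zero) and unique \emph{up to a phase} (a constant factor of modulus one);
\item for $p,q\geq0$ and $k=\min(p,q,N)$ we have $m_\e(p,q)=m_\e(k,k)+\pi(p+q-2k)$.
\end{itemize}
\end{defi}

\begin{thm}\label{T1}
Let $\dom$ be any annular type domain, let $R$ be its conformal ratio, and let
\[
N(R)=\max\{p\geq1\,|\,R^p+pR>p-1\}.
\]
There is $\e_0(\dom)$ such that property $(\mathrm P_{N(R)})$ holds for all $\e>\e_0(\dom)$. Moreover \eqref{H} holds if and only if $p\leq N(R)$.
\end{thm}

Thus \eqref{H} is also necessary for existence at large $\e$, and the threshold $\e_0$ does not depend on the degrees. For $\e=\infty$, Hauswirth and Rodiac \cite{HR} proved non existence when $p\neq q$, and minimality of the radial harmonic map in sufficiently thin annuli. Proposition \ref{PDir} below completes their result: $m_\infty(p,p)$ is attained if and only if $R^p+pR\geq p-1$.

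We turn to results valid for every $\e$. Berlyand and Mironescu \cite{BM} proved that $m_\e(1,1)$ is attained for all $\e$ if $\capa(\dom)\geq\pi$. Berlyand, Golovaty and Rybalko \cite{BGR} proved that this fails for small $\e$ if $\capa(\dom)<\pi$. For higher degrees, Golovaty and Berlyand \cite{GB} obtained existence and uniqueness in very thin circular annuli. Farina and Mironescu \cite{FM} obtained them in general domains when $m_\e(p,p)$ is smaller than a constant close to $0.045$. Imposing this for all $\e$ requires a capacity of order $p^2$.

\begin{thm}\label{T2}
Let $\dom$ be an annular type domain and let $p\geq1$.
\begin{enumerate}
\item Assume $\capa(\dom)\geq2p\pi$, that is $R\geq e^{-1/p}$. Then, for every $\e>0$, $m_\e(p,p)$ is attained by a vortexless map which is unique up to a phase. For every $q>p$, the infima $m_\e(p,q)$ and $m_\e(q,p)$ equal $m_\e(p,p)+\pi(q-p)$ and are not attained.
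\item The infimum $m_\e(p,p)$ is attained for every $\e>0$ if and only if $\capa(\dom)\geq(2p-1)\pi$.
\end{enumerate}
\end{thm}

In thin domains we can treat all the degrees at once.

\begin{thm}\label{T3}
There is a universal constant $C_0$ such that, if $\capa(\dom)\geq C_0$, then for every $\e>0$ property $(\mathrm P_N)$ holds for some $N=N(\dom,\e)\geq1$.
\end{thm}

Non existence for $p\neq q$ is also known for small $\e$ in thick domains, by a theorem of Mironescu \cite{Size}; see Misiats \cite{Mis} for related results at small $\e$. All of this suggests that $m_\e(p,q)$ is never attained when $p\neq q$. Our last theorem shows that this is false.

\begin{thm}\label{T4}
There are a disc $\Omega$, a disc $\omega$ with $\overline\omega\subset\Omega$, and $\e>0$ such that $m_\e(2,1)$ is attained in $\dom=\Omega\setminus\overline\omega$.
\end{thm}

So the assumption on $\e$ in Theorem \ref{T1} and the assumption on the capacity in Theorem \ref{T3} cannot be dropped. \emph{Local} minimizers with $p\ne q$ were constructed by Berlyand and Rybalko \cite{BR}. We know of no earlier example of a global one with $\e<\infty$.

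We start from the decomposition of the energy around a vortexless solution $\rho e^{i\f}$. It goes back to Lassoued and Mironescu \cite{LM} and was used for this problem in \cite{GB,BR,FM,Mis,DR}. The cross term is integrated by parts against the stream function $h$ of the current, a device also familiar from rotating condensates and surface superconductivity \cite{AJR,CR}. Our main tool is a pair of maximum principles for $(\rho,h)$, valid in every domain and for every $\e$. The first shows that a vortexless solution whose total current is at most $1$ is a global minimizer. The second bounds the Ginzburg-Landau problem from below by the problem for $E_\infty$ in a thicker circular annulus, where Fourier series are available.

Section \ref{S2} collects known facts, and Section \ref{S3} studies vortexless solutions. Theorem \ref{T1} is proved in Section \ref{S4}, Theorems \ref{T2} and \ref{T3} in Section \ref{S5}, and Theorem \ref{T4} in Section \ref{S6}.

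\section{Known results and basic identities}\label{S2}

\subsection{The cost of a change of degrees}
For $w\in\J_{p,q}$ we set
\[
G_\e(w)=E_\e(w)-\pi(p+q),\qquad g_\e(p,q)=\inf_{\J_{p,q}}G_\e=m_\e(p,q)-\pi(p+q).
\]
We write $|(p,q)|=|p|+|q|$. The following facts are taken from the literature.

\begin{prop}\label{Known}
\begin{enumerate}
\item \cite[Lemma 7]{Dos} For $\e\in(0,\infty]$ and $P,P'\in\Z^2$ we have $m_\e(P)\leq m_\e(P')+\pi|P-P'|$. In particular $g_\e$ is non increasing in $p$ and in $q$.
\item \cite[Section 2.2]{DR} If $pq\leq0$ and $(p,q)\neq(0,0)$, then $m_\e(p,q)=\pi(|p|+|q|)$, and this infimum is not attained.
\item \emph{(Price Lemma, \cite{BM})} If $w_n\in\J_P$ converges weakly in $H^1$ to $w\in\J_{P'}$, then $\liminf E_\infty(w_n)\geq E_\infty(w)+\pi|P-P'|$.
\item \cite[Section 3.1]{DR} If $p,q\geq0$, there are $p'\in[0,p]$ and $q'\in[0,q]$ such that $m_\e(p',q')$ is attained and $g_\e(p',q')=g_\e(p,q)$.
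\item \cite{Mir}, \cite[Section 2.1]{BR} Minimizers solve $-\Delta w=\e^{-2}w(1-|w|^2)$ and satisfy $|w|\leq1$. A family of such solutions with bounded energies $E_\e$ is bounded in $C^l_{\rm loc}(\dom)$ for every $l$, uniformly as $\e\to0$.
\end{enumerate}
\end{prop}

Assertions 1 and 4 give, for $p,q\geq1$,
\begin{equation}\label{crit}
g_\e(p,q)<\min\{g_\e(p-1,q),\,g_\e(p,q-1)\}\quad\Longrightarrow\quad m_\e(p,q)\text{ is attained.}
\end{equation}

\subsection{Reduction to a cylinder}
Write $R=e^{-2L}$, so that $\capa(\dom)=\pi/L$. Let $\cyl=\cyl_L=(-L,L)\times\R/2\pi\Z$, with coordinates $(t,\theta)$. There is a holomorphic diffeomorphism $\Phi:\overline\cyl\to\overline\dom$ which sends $\{t=L\}$ to $\p\Omega$. In these coordinates
\[
E_\e(w)=\frac12\int|\n w|^2+\frac14\int V(1-|w|^2)^2,\qquad V=\e^{-2}|\Phi'|^2 .
\]
Integrals without a specified domain are over $\cyl$. The symbol $\oint_\pm$ denotes the integral in $\theta$ over $\{t=\pm L\}$. We put $\n^\perp\eta=(-\eta_\theta,\eta_t)$ and $\Jac f=f_t\wedge f_\theta$, so that $2|\Jac f|\leq|\n f|^2$. If $\eta\in C^1(\overline\cyl)$ takes constant values $\eta_\pm$ on $\{t=\pm L\}$, Stokes' formula gives
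\begin{equation}\label{ibp}
\int\n^\perp\eta\cdot(f\wedge\n f)=\eta_+\oint_+f\wedge f_\theta-\eta_-\oint_-f\wedge f_\theta-2\int\eta\Jac f .
\end{equation}
By density this holds for $f\in H^1$. It also holds if $f$ is multiplied by a constant of modulus one under $\theta\mapsto\theta+2\pi$, since the integrands remain single valued.

\subsection{Decomposition of the energy}
It will be useful to let the degree of a vortexless solution be a real number.

\begin{defi}
Let $s\geq0$ and $\e\in(0,\infty]$. An \emph{$s$-solution} is $u=\rho e^{i\f}$, where $\rho>0$ and $\f-s\theta$ are smooth single valued functions on $\overline\cyl$ such that
\begin{equation}\label{EL}
\begin{cases}
\Delta\rho=\rho|\n\f|^2-V\rho(1-\rho^2),\quad\dive(\rho^2\n\f)=0&\text{in }\cyl,\\
\rho=1,\quad\f_t=0&\text{on }\p\cyl .
\end{cases}
\end{equation}
We normalize $\f-s\theta$ to have mean zero, and we set $G_\e(u)=E_\e(u)-2\pi s$.
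\end{defi}

If $s$ is an integer, then $u\in\J_{s,s}$. The maximum principle gives $\rho\leq1$, and $\rho\not\equiv1$ if $s>0$. By \eqref{EL} there is a single valued function $h$, constant on each boundary circle, with
\[
\n^\perp h=\rho^2\n\f,\qquad\dive(\rho^{-2}\n h)=0 .
\]
We normalize it by $h=\pm I/2$ on $\{t=\pm L\}$, and we call $I=I(u)$ the \emph{current} of $u$. We have $\int\rho^2|\n\f|^2=\int dh\wedge d\f=2\pi sI$. Since $\f$ minimizes this weighted integral among phases with the same period, comparison with $s\theta$ gives
\begin{equation}\label{Ibound}
0<I\leq2Ls\qquad\text{if }s>0 .
\end{equation}

For $w\in H^1(\cyl,\C)$ put $f=w/u$, which is multivalued if $s\notin\Z$, and
\begin{equation}\label{Q}
Q_u(f)=\int\left[\rho^2|\n f|^2+2\n^\perp h\cdot(f\wedge\n f)\right]-\sum_\pm\oint_\pm f\wedge f_\theta .
\end{equation}
We have $|\n w|^2=|\n u|^2|f|^2+\rho^2|\n f|^2+\rho\n\rho\cdot\n|f|^2+2\n^\perp h\cdot(f\wedge\n f)$. Integrating the third term by parts and using \eqref{EL}, we get
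\begin{equation}\label{split0}
\int\left[|\n w|^2-V(1-\rho^2)|w|^2\right]=\int\left[\rho^2|\n f|^2+2\n^\perp h\cdot(f\wedge\n f)\right]+\int_{\p\cyl}|f|^2\p_\nu\rho ,
\end{equation}
where $\nu$ is the outer normal to $\cyl$. If $w\in\J_{p,q}$, then $\oint_+f\wedge f_\theta=2\pi(p-s)$ and $\oint_-f\wedge f_\theta=2\pi(q-s)$. Subtracting from \eqref{split0} the same identity for $f=1$, we obtain
\begin{equation}\label{split}
G_\e(w)=G_\e(u)+\frac12Q_u(f)+\frac14\int V\rho^4(1-|f|^2)^2\qquad\text{for all }w\in\J .
\end{equation}

\section{Vortexless solutions}\label{S3}

\subsection{The key inequality}

\begin{prop}\label{Key}
Let $\e\in(0,\infty]$, let $k\geq1$ be an integer, and let $u$ be a $k$-solution with $I(u)\leq1$. If $w\in\J_{p,q}$ and $\min(p,q)=k$, then $G_\e(w)\geq G_\e(u)$. Equality holds only if $w=u$ up to a phase.
\end{prop}

\begin{proof}
The equations for $\rho$ and $h$ read
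\[
\Delta\rho^2=\frac{|\n\rho^2|^2+4|\n h|^2}{2\rho^2}-2V\rho^2(1-\rho^2),\qquad\Delta h=\frac{\n\rho^2\cdot\n h}{\rho^2}.
\]
Hence both functions $v=\rho^2\pm2h$ satisfy
\[
\Delta v-\frac{|\n v|^2}{2\rho^2}=-2V\rho^2(1-\rho^2)\leq0 .
\]
Their boundary values are $1-I$ and $1+I$. By the strong maximum principle,
\begin{equation}\label{pointwise}
\rho^2-2|h|>1-I\qquad\text{in }\cyl .
\end{equation}
Suppose $q=k$, and let $\eta=h+(1-I)/2$. Then $\eta_+=1/2$ and $\oint_-f\wedge f_\theta=0$, so \eqref{ibp} gives
\[
Q_u(f)=\int\left[\rho^2|\n f|^2-4\eta\Jac f\right]\geq\int(\rho^2-2|\eta|)|\n f|^2 .
\]
If $p=k$, the same holds with $\eta=h-(1-I)/2$. Since $I\leq1$, \eqref{pointwise} gives $\rho^2>2|\eta|$ in $\cyl$. We conclude by \eqref{split}.
\end{proof}

\begin{lem}\label{Class}
Let $N\geq1$, and for $1\leq k\leq N$ let $u_k$ be a $k$-solution. Assume that $I(u_k)\leq1$ for $k<N$. Assume also that $G_\e(w)\geq G_\e(u_N)$ whenever both degrees of $w\in\J$ are at least $N$, with equality only if $w=u_N$ up to a phase. Then $(\mathrm P_N)$ holds.
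\end{lem}

\begin{proof}
Let $p,q\geq1$ and $k=\min(p,q,N)$. By the assumptions and Propositions \ref{Key} and \ref{Known}.1, every $w\in\J_{p,q}$ satisfies
\begin{equation}\label{chain}
G_\e(w)\geq G_\e(u_k)\geq g_\e(k,k)\geq g_\e(p,q).
\end{equation}
The first inequality is strict unless $w=u_k$ up to a phase. Thus $g_\e(p,q)=g_\e(k,k)=G_\e(u_k)$, and $u_k$ is the only possible minimizer. The other degrees are covered by conjugation and Proposition \ref{Known}.2.
\end{proof}

\subsection{The case $\e=\infty$}
We use the functions
\[
H(y)=\int_0^y\cosh^2,\qquad j(y)=\frac{2H(y)}{\cosh^2y}=\tanh y+\frac y{\cosh^2y},\qquad\gamma(y)=y(\tanh y-1).
\]
Since $j'(y)=2(1-y\tanh y)/\cosh^2y$, the odd function $j$ has a positive derivative on $[-1,1]$. Moreover
\[
\gamma'(y)=j(y)-1=(1-\tanh y)\left[y(1+\tanh y)-1\right].
\]
Let $x_*\simeq0.639$ be the root of $y(1+\tanh y)=1$. We have $x_*<2/3$ because $\tanh(2/3)>1/2$. The function $\gamma$ is strictly decreasing on $(-\infty,x_*]$ and strictly increasing on $[x_*,\infty)$.

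Let $N$ be the smallest minimizer of $n\mapsto\gamma(nL)$ on $\Z$. Then $N\geq1$ and $(N-1)L<x_*<(N+1)L$. Hence $\gamma(pL)<\gamma((p-1)L)$ if and only if $p\leq N$. Now $\gamma(pL)=-2pLR^p/(1+R^p)$, so for $p\geq1$ the difference $\gamma((p-1)L)-\gamma(pL)$ has the sign of $R^p+pR-(p-1)$. (This polynomial already appears in \cite[Section 3.3]{DR}.) It follows that $N=N(R)$.

We call $R$ \emph{critical} if $R^{N+1}+(N+1)R=N$. In that case the minimizers of $\gamma(nL)$ are $N$ and $N+1$, and $NL<x_*$. Otherwise $N$ is the only minimizer.

For $\e=\infty$ we have the radial $s$-solutions
\[
U_s=\frac{\cosh st}{\cosh sL}\,e^{is\theta},\qquad\text{for which }\ \frac{2h}{\rho^2}=j(st),\quad I=j(sL),\quad G_\infty(U_s)=\frac{2\pi}L\gamma(sL).
\]
Let $w\in H^1(\cyl,\C)$, and let $\hat w$ be the harmonic map with the same boundary values. Write $w(\pm L,\theta)=\sum a_n^\pm e^{in\theta}$, and set $\mu_n=(|a_n^+|^2+|a_n^-|^2)/2$ and
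\[
Z(w)=\frac12\int|\n(w-\hat w)|^2+\pi\sum_{n\in\Z}\frac n{\sinh2nL}|a_n^+-a_n^-|^2\geq0 .
\]
For $n=0$ the coefficient is understood as $1/(2L)$. Splitting each mode of $\hat w$ into its even and odd parts in $t$, we find $E_\infty(w)=Z(w)+2\pi\sum n\tanh(nL)\mu_n$. Also $\oint_\pm w\wedge w_\theta=2\pi\sum n|a_n^\pm|^2$. Therefore
\begin{equation}\label{Four}
G_\infty(w)=Z(w)+\frac{2\pi}L\sum_n\gamma(nL)\mu_n,\qquad\sum_n\mu_n=1,\qquad\text{for }w\in\J .
\end{equation}
On $\p\cyl$ we have $\p_\nu|U_s|=s\tanh sL$, and $w\wedge w_\theta=f\wedge f_\theta+s|f|^2$ for $f=w/U_s$. So \eqref{split0} gives
\begin{equation}\label{FourQ}
\frac12Q_{U_s}(w/U_s)=Z(w)+\frac{2\pi}L\sum_n\left[\gamma(nL)-\gamma(sL)\right]\mu_n\qquad\text{for }w\in H^1(\cyl,\C).
\end{equation}

The case $p=1$ of the next result was proved, also with Fourier series, by Berlyand and Mironescu; see \cite[Section 1]{HR}.

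\begin{prop}\label{PDir}
Up to a phase, the minimizers of $G_\infty$ on $\J$ are $U_N$ and, if $R$ is critical, $U_{N+1}$. For $p\geq1$, $m_\infty(p,p)$ is attained if and only if $R^p+pR\geq p-1$, and then $U_p$ is the only minimizer up to a phase. Condition \eqref{H} holds if and only if $p\leq N$.
\end{prop}

\begin{proof}
By \eqref{Four}, $w$ minimizes $G_\infty$ if and only if $Z(w)=0$ and $(\mu_n)$ is carried by the minimizers of $\gamma(nL)$. A function $ae^{iN\theta}+be^{i(N+1)\theta}$ has constant modulus only if $ab=0$. This proves the first assertion.

For $p\geq N$, Proposition \ref{Known}.1 gives $g_\infty(p,p)=\min_\J G_\infty$, so the minimizers in $\J_{p,p}$ are among those just found. For $p<N$ we have $I(U_p)=j(pL)<1$, and Proposition \ref{Key} applies. This proves the second assertion and shows that $g_\infty(p,p)=\frac{2\pi}L\gamma(\min(p,N)L)$. The last assertion follows, since \eqref{H} means $g_\infty(p,p)<g_\infty(p-1,p-1)$.
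\end{proof}

\subsection{Comparison with the radial harmonic maps}
We call an $s$-solution \emph{admissible} if $2|h|<j(1)\rho^2$ in $\overline\cyl$. Its current is then $I=j(x)$ for a unique $x\in[0,1)$. Assume $s>0$, so that $x>0$. Since $|h|\leq I/2$ by the maximum principle, we can define functions $\sigma:\overline\cyl\to[-x,x]$ and $r$ by
\[
h=\frac{H(\sigma)}{\cosh^2x},\qquad r=\frac{\cosh\sigma}{\cosh x};\qquad\text{then }dh=r^2d\sigma .
\]
Thus $r$ is the modulus, at the same level of $h$, of a radial harmonic map carrying the same current as $u$.

\begin{lem}\label{Barrier}
An admissible $s$-solution with $s>0$ satisfies $\rho\geq r\geq1/\cosh x$ and $2|h|\leq I\rho^2$.
\end{lem}

\begin{proof}
Define smooth functions $\tau\in(-1,1)$ and $A>0$ by $j(\tau)=2h/\rho^2$ and $\rho=A\cosh\tau$. Then $h=A^2H(\tau)$ and
\[
\rho^{-2}\n h=\n\tau+j(\tau)\n A/A .
\]
Write $\equiv$ for equality modulo terms $X\cdot\n A$ with $X$ a smooth vector field. Taking the divergence and the norm of the last identity, we get $A\Delta\tau\equiv-j(\tau)\Delta A$ and $|\n\f|^2\equiv|\n\tau|^2$. Hence
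\[
-V\rho(1-\rho^2)=\Delta\rho-\rho|\n\f|^2\equiv\cosh\tau\,\Delta A+A\sinh\tau\,\Delta\tau\equiv\frac{1-\tau\tanh\tau}{\cosh\tau}\,\Delta A .
\]
The last coefficient is positive, so $A$ attains its minimum on $\p\cyl$, where $A=1/\cosh x$. From $A^2H(\tau)=H(\sigma)/\cosh^2x$ we deduce $|\tau|\leq|\sigma|\leq x$. In particular $2|h|\leq j(x)\rho^2$. Where $h\neq0$ we get $\rho^2=2|h|/j(|\tau|)\geq2|h|/j(|\sigma|)=r^2$. Where $h=0$ we have $\rho=A\geq r$.
\end{proof}

\begin{prop}\label{Comp}
Let $u$ be an admissible $s$-solution with $s>0$, and let $L'=x/s$. Then $L'\geq L$, and $\Psi=(\sigma/s,\f/s)$ is a diffeomorphism of $\overline{\cyl_L}$ onto $\overline{\cyl_{L'}}$. For $w\in\J$, let $f=w/u$ and $\tilde w=(rw/\rho)\circ\Psi^{-1}$. Then
\begin{equation}\label{comp}
G_\e(w)-G_\e(u)\geq Z(\tilde w)+\frac{2\pi}{L'}\sum_n\left[\gamma(nL')-\gamma(x)\right]\mu_n+\frac14\int V\rho^4(1-|f|^2)^2,
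\end{equation}
where $Z(\tilde w)$ and $\mu_n=\mu_n(\tilde w)$ are computed on $\cyl_{L'}$.
\end{prop}

\begin{proof}
By Hopf's lemma, $\n h$ is a positive multiple of $(1,0)$ on both boundary circles. The critical points of a non constant solution of $\dive(\rho^{-2}\n h)=0$ are isolated and have negative index \cite{HW}. Here the indices add up to zero, so there is no critical point. Hence $dh\wedge d\f=\rho^2|\n\f|^2\,dt\wedge d\theta$ never vanishes. So $\Psi$ is a local diffeomorphism which maps the interior to the interior and each boundary circle bijectively to the corresponding one. It is a covering with one sheet.

The gradients of $h$ and $\f$ are orthogonal, and $|\n h|=\rho^2|\n\f|$. Using $(h,\f)$ as coordinates, and then Lemma \ref{Barrier}, we find
\begin{align*}
\int\left[\rho^2|\n f|^2+2\n^\perp h\cdot(f\wedge\n f)\right]&=\iint\left[\rho^4|f_h|^2+|f_\f|^2+2f\wedge f_\f\right]dh\,d\f\\
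&\geq\iint r^2\left[|f_\sigma|^2+|f_\f|^2+2f\wedge f_\f\right]d\sigma\,d\f .
\end{align*}
The last integral is the bulk term of $Q_{U_s}(f\circ\Psi^{-1})$, where $U_s$ is the radial solution on $\cyl_{L'}$. The boundary terms in \eqref{Q} are invariant under $\Psi$, and $f\circ\Psi^{-1}=\tilde w/U_s$. So \eqref{comp} follows from \eqref{split} and \eqref{FourQ}. Finally $L'\geq L$ because
\[
4\pi Ls^2\leq\int|\n\f|^2=\iint\rho^{-2}dh\,d\f\leq\iint d\sigma\,d\f=4\pi sx .\qedhere
\]
\end{proof}

\subsection{A branch of solutions}
The second variation of $E_\e$ at an $s$-solution, in the direction $(\delta\rho,\delta\f)=(\rho\alpha,\beta)$ with $\alpha\in H^1_0(\cyl)$, is
\begin{equation}\label{Hess}
\mathcal H(\alpha,\beta)=\int\rho^2|\n\beta+2\alpha\n\f|^2+\int\left[\rho^2|\n\alpha|^2+\left(2V\rho^4-4\rho^2|\n\f|^2\right)\alpha^2\right].
\end{equation}
This follows from $\int|\n(\rho\alpha)|^2=\int[\rho^2|\n\alpha|^2-\alpha^2\rho\Delta\rho]$ and \eqref{EL}. We call $u$ \emph{non degenerate} if $\mathcal H(\alpha,\beta)>0$ on $H^1_0\times H^1$, except when $\alpha=0$ and $\beta$ is constant.

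View \eqref{EL} as an equation for $(\rho,\f-s\theta)\in C^{2,1/2}$, with values in pairs of $C^{0,1/2}$ functions whose second component has mean zero. Its linearization is Fredholm of index zero, and it is injective at a non degenerate solution. By the implicit function theorem, such a solution persists, locally uniquely and smoothly, under small changes of $s$ and of $\e^{-2}$.

\begin{lem}\label{Ell}
Fix $\dom$ and $s_0>0$, and consider the $s$-solutions with $s\leq s_0$ and $\rho\geq1/2$.
\begin{enumerate}
\item For fixed $\e$, the pairs $(\rho,\f-s\theta)$ are bounded in $C^l(\overline\cyl)$ for every $l$.
\item As $\e\to0$, $(\rho,h)-(1,st)\to0$ in $C^1(\overline\cyl)$, uniformly over these solutions.
\item For small $\e$, such a solution exists for every $s\in[0,s_0]$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\psi=\f-s\theta$ solves $\dive(\rho^2\n\psi)=s\,\p_\theta(1-\rho^2)$ with Neumann conditions. By even reflection and Meyers' estimate \cite{Mey}, $|\n\f|^2$ is bounded in $L^a$ for some $a>1$, independently of $\e$. The function $\zeta=1-\rho\geq0$ vanishes on $\p\cyl$ and solves
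\[
-\Delta\zeta+V\rho(1+\rho)\zeta=\rho|\n\f|^2 .
\]
Multiplying by $\zeta^{a-1}$ gives $\|\zeta\|_{L^a}\leq C\e^2$. Hence $\zeta$ is bounded in $W^{2,a}$, and so in a H\"older space. By Schauder estimates $\n\f$ is bounded in a H\"older space as well. We may now repeat the argument with $a=4$. We get that $\zeta$ is bounded in $W^{2,4}$ and that $\|\zeta\|_{L^4}\leq C\e^2$.

For fixed $\e$, a bootstrap gives the first assertion. As $\e\to0$, we get $\zeta\to0$ in $C^1$, and $\n\psi\to0$ in $L^2$, hence uniformly. This is the second assertion. For small $\e$ it implies $\rho\geq3/4$ and $2V\rho^4>4\rho^2|\n\f|^2$, so all these solutions are non degenerate. The set of $s\in[0,s_0]$ for which one exists is then open and closed, and it contains $0$.
\end{proof}

\begin{prop}\label{Branch}
Let $I_1=j(2/3)>1$. For every $\dom$ and $\e$, there is a smooth curve $(u_s)_{0\leq s\leq s_1}$ of admissible $s$-solutions with $u_0=1$, whose current $I(s)$ satisfies
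\[
I(0)=0,\qquad I(s_1)=I_1,\qquad0<I'(s)\leq2L,\qquad\frac d{ds}G_\e(u_s)=2\pi\left(I(s)-1\right).
\]
\end{prop}

\begin{proof}
Let $u$ be admissible with $I\leq I_1$, that is $x\leq2/3$. We claim that the second integral in \eqref{Hess} is positive for $\alpha\neq0$. This is clear if $s=0$. If $s>0$, by Lemma \ref{Barrier} and Wirtinger's inequality on $(-I/2,I/2)$, this integral is at least
\[
\iint\left[\rho^4\alpha_h^2-4\alpha^2\right]dh\,d\f\geq\left(\frac{\pi^2}{I^2\cosh^4x}-4\right)\iint\alpha^2\,dh\,d\f .
\]
The claim follows from $2I\cosh^2x=2x+\sinh2x\leq\frac43+\sinh\frac43<3.1<\pi$. In particular $u$ is non degenerate.

Continue $u_0=1$ on the largest interval $[0,s_1)$ on which $u_s$ is admissible with $I(s)<I_1$. On it $\rho\geq1/\cosh(2/3)>1/2$. Thus $2\pi sI=\int\rho^2|\n\f|^2\geq\pi Ls^2$, and $s_1$ is finite. By Lemma \ref{Ell}, $u_s$ converges to an $s_1$-solution along a sequence $s\uparrow s_1$. By Lemma \ref{Barrier} the limit satisfies $2|h|\leq I_1\rho^2$, so it is admissible and non degenerate. By local uniqueness the curve extends smoothly through it. The maximality of $s_1$ forces $I(s_1)=I_1$.

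Since $u_s$ is a critical point for fixed $s$, we have $\frac d{ds}E_\e(u_s)=\int\rho^2\f_\theta=\int h_t=2\pi I$. Differentiating again gives $2\pi I'=\mathcal H(\p_s\rho/\rho,\p_s\f)$. This is positive by the claim, because $\p_s\f$ has period $2\pi$ and is not constant. By the linearized equations, the pair $(\p_s\rho/\rho,\p_s\f)$ is a critical point, hence a minimizer, of the convex function $\mathcal H$ on $H^1_0\times(\theta+H^1)$. Therefore $2\pi I'\leq\mathcal H(0,\theta)\leq4\pi L$.
\end{proof}

We denote by $s_*$ the solution of $I(s_*)=1$. Proposition \ref{Branch} gives
\begin{equation}\label{sstar}
s_*\geq\frac1{2L},\qquad s_1-s_*\geq\frac{I_1-1}{2L}.
\end{equation}

\section{Existence and non existence for large $\e$}\label{S4}

This section contains the proof of Theorem \ref{T1}. Because of boundary bubbles, the forms $Q_u$ are not coercive in $H^1$. We compare them in the weaker seminorm
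\[
\|f\|_*^2=\int(L-|t|)|\n f|^2 .
\]

\begin{lem}\label{Pert}
Let $k\geq1$ be an integer. Let $(\rho_0,h_0)$ be either the pair associated with $U_k$ or the pair $(1,kt)$, and let $Q_0$ be the corresponding form \eqref{Q} on $H^1(\cyl,\C)$.
\begin{enumerate}
\item There are $c>0$ and $\chi\in C_c^\infty(-L,L)$ such that $Q_0(f)\geq c\|f\|_*^2+\int\chi(t)\,f\wedge f_\theta$.
\item If $u$ ranges over $k$-solutions with $(\rho,h)\to(\rho_0,h_0)$ in $C^1(\overline\cyl)$, then $|Q_u(f)-Q_0(f)|\leq o(1)\|f\|_*^2$, uniformly in $f$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $\rho_0$ is even, $h_0$ is odd, and $h_0'(L)=k>\rho_0'(L)$. Cutting off $h_0-h_0(L)+1/2$ near $t=L$, we find a smooth odd function $\eta(t)$ such that $\eta(L)=1/2$, $h_0-\eta$ is constant near $L$, and $\rho_0^2-2|\eta|\geq c(L-|t|)$. With $\chi=2(h_0-\eta)'$, formula \eqref{ibp} gives
\[
Q_0(f)=\int\left[\rho_0^2|\n f|^2-4\eta\Jac f+\chi\,f\wedge f_\theta\right].
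\]
This proves the first assertion.

Next fix a smooth function $\eta_1(t)$ equal to $\pm1/2$ near $\pm L$. Write $h-h_0=\lambda\eta_1+\eta_2$ with $\lambda=I-2h_0(L)\to0$. The functions $\eta_2$ and $\rho^2-\rho_0^2$ vanish on $\p\cyl$ and tend to $0$ in $C^1$, so they are bounded by $o(1)(L-|t|)$. By \eqref{ibp},
\[
Q_u(f)-Q_0(f)=\int\left[(\rho^2-\rho_0^2)|\n f|^2-4\eta_2\Jac f+2\lambda\eta_1'\,f\wedge f_\theta\right].
\]
Finally $\eta_1'$ has compact support, and $|\int_0^{2\pi}f\wedge f_\theta\,d\theta|\leq\int_0^{2\pi}|f_\theta|^2d\theta$ because $f$ is single valued.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $N=N(R)$. The assertion on \eqref{H} is part of Proposition \ref{PDir}. We check the assumptions of Lemma \ref{Class}.

\medskip\noindent\textbf{Step 1.} The degrees $k$ with $kL<x_*$.

For these $k$, which include all $k<N$, the map $U_k$ is admissible and $I(U_k)<1$. It is non degenerate by the first part of the proof of Proposition \ref{Branch}, which also applies when $V=0$. For large $\e$, the implicit function theorem gives admissible $k$-solutions $u_k$ with $I(u_k)<1$, and $u_k\to U_k$ in $C^2$ as $\e\to\infty$.

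\medskip\noindent\textbf{Step 2.} The degree $N$, when $R$ is not critical.

We claim that $Q_0=Q_{U_N}$ satisfies
\begin{equation}\label{coer}
Q_0(f)\geq c_0\|f\|_*^2\qquad\text{for some }c_0>0\text{ and all }f\in H^1(\cyl,\C).
\end{equation}
Both sides are diagonal in the Fourier modes, so we may take $f=F(t)e^{im\theta}$. For $m=0$ we have $Q_0(f)=\int\rho_0^2|F'|^2$, and the bound is clear. For $m\neq0$ we have $|\int\chi\,f\wedge f_\theta|\leq C|m|^{-1}\|f\|_*^2$. So Lemma \ref{Pert}.1 gives \eqref{coer} for all large $|m|$, with a uniform constant.

Let $m\neq0$ be one of the finitely many remaining modes. Since $\gamma((N+m)L)>\gamma(NL)$, formula \eqref{FourQ} shows that $Q_0(f)\geq0$. Equality forces $U_Nf$ to be harmonic with zero boundary values, that is $F=0$. As a form in $F\in H^1(-L,L)$, $Q_0$ is the sum of a coercive form and a compact one. Being positive definite, it is coercive. This proves \eqref{coer}.

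An integration by parts shows that $\mathcal H(\alpha,\beta)=Q_0(\alpha+i\beta)$ at $U_N$, for $\alpha\in H_0^1$. So $U_N$ is non degenerate, and for large $\e$ there are $N$-solutions $u_N$ with $u_N\to U_N$ in $C^2$. By Lemma \ref{Pert}.2, $Q_{u_N}(f)\geq\frac{c_0}2\|f\|_*^2$ for large $\e$. By \eqref{split}, $u_N$ is the only minimizer of $G_\e$ on $\J$, up to a phase.

\medskip\noindent\textbf{Step 3.} The degree $N$, when $R$ is critical.

Now $NL<x_*$, so Step 1 provides an admissible $u_N$. We apply Proposition \ref{Comp} to it. We have $L'\geq L$, and $L'\to L$ as $\e\to\infty$. For large $\e$, the ratio $R'=e^{-2L'}\leq R$ therefore satisfies
\[
R'^N+NR'>N-1,\qquad R'^{N+1}+(N+1)R'\leq N .
\]
Thus $N(R')=N$. As $x=NL'$, all the terms on the right of \eqref{comp} are non negative, and $G_\e(w)\geq G_\e(u_N)$ on $\J$.

In case of equality, $\tilde w$ minimizes $G_\infty$ on $\cyl_{L'}$, and $|f|=1$ because $V>0$. The latter means $|\tilde w|=|U_N|$ on $\cyl_{L'}$. By Proposition \ref{PDir}, $\tilde w=U_N$ up to a phase, so $f$ is constant.
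\end{proof}

\section{Existence and non existence for all $\e$}\label{S5}

\subsection{Proof of Theorem \ref{T2}}

\noindent\textbf{Step 1.} The first assertion.

If $\capa(\dom)\geq2p\pi$, then $p\leq1/(2L)\leq s_*$ by \eqref{sstar}. So the solution $u_p$ of Proposition \ref{Branch} has current at most $1$. By Proposition \ref{Key}, the chain \eqref{chain} holds with $k=p$ in every class whose smaller degree is $p$. Its first inequality is strict unless $w=u_p$ up to a phase. The first assertion follows.

\medskip
For $p=1$ the second assertion is the result of \cite{BM,BGR} quoted in the introduction. From now on $p\geq2$.

\medskip\noindent\textbf{Step 2.} Existence when $\capa(\dom)\geq(2p-1)\pi$, that is $(2p-1)L\leq1$.

Step 1 applies to the degree $p-1$. It gives $g_\e(p-1,p)=g_\e(p,p-1)=G_\e(u)$ with $u=u_{p-1}$. By \eqref{Ibound}, and since $\rho\leq1$ and $\rho\not\equiv1$, the map $ue^{i\theta}\in\J_{p,p}$ satisfies
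\[
E_\e(ue^{i\theta})-E_\e(u)=\frac12\int\rho^2+2\pi I(u)<2\pi L+4\pi L(p-1)\leq2\pi .
\]
Hence $g_\e(p,p)<G_\e(u)$, and $m_\e(p,p)$ is attained by \eqref{crit}.

\medskip\noindent\textbf{Step 3.} Non existence for some $\e$ when $(2p-1)L>1$.

If $L\geq1$, then $R^2+2R<1$ and $N(R)=1$. By Theorem \ref{T1}, $m_\e(p,p)$ is not attained for large $\e$. If $L<1$, we show that it is not attained for small $\e$. This case is close to the results of \cite{Mis}; we give a direct proof.

Suppose that there are minimizers $w_\e$ along a sequence $\e\to0$. Their energies are at most $2\pi p$. By Proposition \ref{Known}.5, a subsequence converges weakly in $H^1$ and in $C^1_{\rm loc}$ to a map $w_0$ with $|w_0|=1$. This map has the same degree $k$ on all circles $\{t=\text{const}\}$, and $E_\infty(w_0)\geq2\pi Lk^2$. By the Price Lemma, and by Proposition \ref{Known}.1 with the test maps $e^{il\theta}$,
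\[
Lk^2+|p-k|\leq Ll^2+|p-l|\qquad\text{for all }l\in\Z .
\]
The right-hand side is convex in $l$. Since $L<1<(2p-1)L$, we get $1\leq k\leq p-1$.

Let $u_\e$ be a $k$-solution given by Lemma \ref{Ell}, and let $f=w_\e/u_\e$. Take $c$ and $\chi$ from Lemma \ref{Pert} for the pair $(1,kt)$. For small $\e$, on a compact subcylinder containing the support of $\chi$, we have $|f|\geq1/2$ and $f=|f|e^{i\psi}$ with $\psi$ single valued. Therefore
\[
\left|\int\chi\,f\wedge f_\theta\right|=\left|\int\chi\,(|f|^2-1)\psi_\theta\right|\leq\frac c4\|f\|_*^2+C\int(1-|f|^2)^2 .
\]
For small $\e$ the last term is absorbed by the potential term of \eqref{split}. Lemmas \ref{Ell}.2 and \ref{Pert} then give $G_\e(w_\e)\geq G_\e(u_\e)+\frac c4\|f\|_*^2$. But $G_\e(w_\e)=g_\e(p,p)\leq g_\e(k,k)\leq G_\e(u_\e)$. So $f$ is constant and $p=k$, a contradiction. \qed

\subsection{Proof of Theorem \ref{T3}}
Proposition \ref{Key} settles the classes with $\min(p,q)\leq s_*$. For the others we show that $G_\e$ is minimized on $\J$ by one of the two solutions whose integer degrees surround $s_*$. We compare a competitor with a solution $u_s$ whose real degree $s$ is adapted to that competitor. The quantity $S$ used to choose $s$ is a variant of the approximate bulk degree of \cite{BR}.

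\begin{lem}\label{Mode}
There are universal constants $c,\delta\in(0,1)$ such that, if $x\in(0,1)$ and $|j(x)-1|\leq\delta$, then
\[
\frac{\gamma(x+x\xi)-\gamma(x)}x\geq\frac{(j(x)-1)\xi+c\,\xi^2}{1+\xi^2}\qquad\text{for all }\xi\in\R .
\]
\end{lem}

\begin{proof}
For small $\delta$, $x$ is close to $x_*$. We have $\gamma'=j-1$ and $\gamma''(x_*)>0$. So there are $c_1,\xi_0\in(0,1)$ such that the left-hand side is at least $(j(x)-1)\xi+c_1\xi^2$ for $|\xi|\leq\xi_0$. Let $c=c_1\xi_0^2/2$. Decrease $\delta$ so that $\delta\leq c/2$ and $x(1-\xi_0)<x_*<x(1+\xi_0)$.

For $|\xi|\leq\xi_0$, the difference of the two sides is at least $(c_1-c-\delta)\xi^2\geq0$. For $|\xi|\geq\xi_0$, the monotonicity of $\gamma$ shows that the left-hand side is at least $c_1\xi_0^2-\delta\geq c+\delta$, while the right-hand side is at most $c+\delta$.
\end{proof}

Assume $2L\leq\min(\delta,I_1-1)$, and let $k=\lfloor s_*\rfloor$. By \eqref{sstar} and Proposition \ref{Branch}, $k\geq1$, the solutions $u_s$ are defined for $s\in[k,k+1]$, and
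\begin{equation}\label{near}
I(k)\leq1<I(k+1),\qquad|I(s)-1|\leq2L\quad\text{on }[k,k+1].
\end{equation}
Fix $w\in\J$. For $s\in[k,k+1]$, apply Proposition \ref{Comp} to $u_s$. Let $a_n^\pm$ be the boundary Fourier coefficients of $\tilde w$, let $\xi_n=n/s-1$, and set
\[
S_\pm=2\pi s\sum_n\frac{\xi_n|a_n^\pm|^2}{1+\xi_n^2},\qquad K_\pm=2\pi s\sum_n\frac{\xi_n^2|a_n^\pm|^2}{1+\xi_n^2},
\]
\[
S(s)=\frac{S_++S_-}2,\qquad K(s)=Z(\tilde w)+\frac{K_++K_-}2 .
\]
Since $nL'=x+x\xi_n$, inequality \eqref{comp} and Lemma \ref{Mode} give
\begin{equation}\label{SK}
G_\e(w)-G_\e(u_s)\geq(I(s)-1)S(s)+cK(s).
\end{equation}
Each coefficient $a_n^\pm=\frac1{2\pi s}\oint_\pm we^{-in\f/s}\f_\theta$ is continuous in $s$, and $\sum_n|a_n^\pm|^2=1$. Hence $(a_n^\pm)_n$ is continuous in $\ell^2$, and $S$ is continuous.

\medskip\noindent\textbf{Step 1.} There is a universal constant $C$ such that
\begin{equation}\label{quant}
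\dist\left(S(s)+2\pi s,\,2\pi\Z\right)\leq CK(s).
\end{equation}

As a function of $\f\in\R$, the trace of $w/u_s$ on $\{t=L\}$ is $f_+=\sum a_n^+e^{i\xi_n\f}$, and $|f_+|=1$. Put
\[
z(\f)=\int_0^\infty e^{-y}f_+(\f-y)\,dy=\sum_n\frac{a_n^+}{1+i\xi_n}e^{i\xi_n\f}.
\]
Then $|z|\leq1$, $|z'|=|f_+-z|\leq2$, and $z(\f+2\pi s)=e^{-2\pi is}z(\f)$. By Parseval's formula,
\[
\int_0^{2\pi s}z\wedge z'=S_+,\qquad\int_0^{2\pi s}(1-|z|^2)=K_+ .
\]
If $|z|\geq1/2$ everywhere, write $z=|z|e^{i\psi}$. Then $|\psi'|\leq4$ and $\int_0^{2\pi s}\psi'\in-2\pi s+2\pi\Z$. Since $z\wedge z'=|z|^2\psi'$, we get $\dist(S_++2\pi s,2\pi\Z)\leq4K_+$. Otherwise $|z|\leq3/4$ on an interval of length $1/4$, so $K_+\geq1/10$. In both cases $\dist(S_++2\pi s,2\pi\Z)\leq10\pi K_+$.

It remains to see that $|S_+-S_-|\leq CK$. The modes with $|\xi_n|\geq1$ contribute at most $K_++K_-$. For $|\xi_n|<1$ we use
\[
\frac{|\xi_n|}{1+\xi_n^2}\left||a_n^+|^2-|a_n^-|^2\right|\leq|a_n^+-a_n^-|^2+\frac{\xi_n^2}{1+\xi_n^2}\left(|a_n^+|^2+|a_n^-|^2\right).
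\]
For these modes $0<2nL'<4$, so $n/\sinh(2nL')\geq2s/\sinh4$. Hence $s\sum_{|\xi_n|<1}|a_n^+-a_n^-|^2\leq CZ(\tilde w)$. This proves \eqref{quant}.

\medskip\noindent\textbf{Step 2.} Conclusion.

Let $g=\min\{G_\e(u_k),G_\e(u_{k+1})\}$. Suppose that $G_\e(w)\leq g$ and that $w$ is neither $u_k$ nor $u_{k+1}$, up to a phase. If $K(s)=0$ for an integer $s$, then $\tilde w$ is a multiple of $U_s$, so $w=u_s$ up to a phase. Hence $K(k)>0$ and $K(k+1)>0$.

By \eqref{SK}, $(I-1)S<0$ at $s=k$ and at $s=k+1$. By \eqref{near}, $S(k)>0>S(k+1)$. Choose $s\in(k,k+1)$ with $S(s)=0$. By \eqref{near} and Proposition \ref{Branch}, $G_\e(u_s)\geq g-4\pi L\dist(s,\Z)$. So \eqref{SK} and \eqref{quant} give
\[
G_\e(w)\geq G_\e(u_s)+cK(s)\geq g+\left(\frac{2\pi c}C-4\pi L\right)\dist(s,\Z).
\]
This is a contradiction if $2L<c/C$.

Thus, if $L$ is below a universal constant, the minimum of $G_\e$ on $\J$ is $g$, and only $u_k$ and $u_{k+1}$ can attain it. We conclude by Lemma \ref{Class}, with $N=k+1$ if $G_\e(u_{k+1})\leq G_\e(u_k)$ and $N=k$ otherwise. \qed

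\section{An existence result with different degrees}\label{S6}

\subsection{Strategy}
We prove Theorem \ref{T4}. Let $\D$ be the unit disc, let $b\in(0,1)$, and put
\[
T(z)=\frac{z+b}{1+bz},\qquad\dom_R=T(\{R<|z|<1\}).
\]
Thus $\dom_R$ is $\D$ with a small disc containing $b$ removed. We let $R\to0$, with $\e^{-2}$ proportional to $R$. Away from the hole, maps of low energy are then close to holomorphic maps $B:\D\to\overline\D$. At order $R$, their energy is governed by a potential cost and by a gain due to the hole:
\[
\Pi(B)=\int_\D(1-|B|^2)^2,\qquad\Gamma(B)=(1-b^2)\,|B'(b)|\,(1-|B(b)|^2).
\]
We first show that, for $b$ close to $1$, a Blaschke product with two zeros has a better ratio $\Pi/\Gamma$ than every M\"obius map $M_a(z)=(z-a)/(1-\overline az)$.

\subsection{The limit problem}

\begin{lem}\label{Two}
If $b$ is close enough to $1$, there are a Blaschke product $B$ of degree $2$ and $\kappa>0$ such that
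\[
\kappa\Pi(B)<\Gamma(B),\qquad\kappa\Pi(M_a)\geq\Gamma(M_a)\quad\text{for all }a\in\D .
\]
\end{lem}

\begin{proof}
Let $\ell=1-b\leq1/2$ and $\Lambda=\ln(1/\ell)$, and set
\[
\Theta(B)=\frac{(1-b^2)^2}{2\pi\ell^4}\,\frac{\Pi(B)}{\Gamma(B)},\qquad W(a,a')=\frac1{2\pi}\int_\D\frac{(1-|z|^2)^2}{|1-\overline az|^2\,|1-\overline{a'}z|^2}.
\]
It is enough to find $B$ with $\Theta(B)<\inf_a\Theta(M_a)$. All constants below are universal, and $\Lambda$ is large. Since $\int_\D(1-|z|^2)^2|z|^{2n}=2\pi/[(n+1)(n+2)(n+3)]$, we have
\begin{equation}\label{W}
W(a,a)=\sum_{n\geq0}\frac{(n+1)|a|^{2n}}{(n+2)(n+3)}=\ln\frac1{1-|a|}+O(1),\qquad W(a,a)\geq\frac16 .
\end{equation}

\noindent\textbf{Step 1.} One zero.

From $1-|M_a(z)|^2=(1-|a|^2)(1-|z|^2)/|1-\overline az|^2=(1-|z|^2)|M_a'(z)|$ we get $\Theta(M_a)=\ell^{-4}|1-\overline ab|^4\,W(a,a)$. Write $1-|a|=\ell y$. Then $|1-\overline ab|\geq\ell(1+y/2)$.

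If $y\geq\Lambda$, this gives $\Theta(M_a)\geq\Lambda^4/96$. If $y\leq\Lambda$, then $W(a,a)\geq\Lambda-\ln y-C\geq\Lambda/2$, so that
\[
\Theta(M_a)\geq(1+2y)W(a,a)\geq\Lambda-\ln y+\Lambda y-C .
\]
Since $\Lambda y-\ln y\geq\ln\Lambda$, we obtain in both cases
\begin{equation}\label{one}
\Theta(M_a)\geq\Lambda+\ln\Lambda-C .
\end{equation}

\noindent\textbf{Step 2.} Two zeros.

Let $\vartheta=\ell/\sqrt\Lambda$, $a=(1-\ell/\Lambda)e^{i\vartheta}$ and $B=M_aM_{\overline a}$. By \eqref{W}, $W(a,a)=\Lambda+\ln\Lambda+O(1)$. The Taylor coefficients of $1/[(1-\overline az)(1-az)]$ are $|a|^n\sin((n+1)\vartheta)/\sin\vartheta$. Hence
\[
W(a,\overline a)\leq\sum_{n\geq1}\frac{\min(n^2,\sin^{-2}\vartheta)}{n^3}\leq\ln\frac1\vartheta+C=\Lambda+\frac12\ln\Lambda+C .
\]
Since $1-|B|^2\leq(1-|M_a|^2)+(1-|M_{\overline a}|^2)$, it follows that
\[
\Pi(B)\leq4\pi(1-|a|^2)^2\left[W(a,a)+W(a,\overline a)\right]\leq8\pi(1-|a|^2)^2\left[\Lambda+\tfrac34\ln\Lambda+C\right].
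\]
On the real axis $B=1-Y$, where $Y=1-|M_a|^2$. We have $1-\overline ab=\ell\,[1+i\Lambda^{-1/2}+O(\Lambda^{-1})]$. Therefore
\[
Y(b)=\frac{(1-|a|^2)(1-b^2)}{\ell^2}\left[1+O(\Lambda^{-1})\right]=O(\Lambda^{-1})
\]
and
\[
(1-b^2)\frac{Y'(b)}{Y(b)}=-2b+2(1-b^2)\,\mathrm{Re}\frac{\overline a}{1-\overline ab}=2+O(\Lambda^{-1}).
\]
Thus $\Gamma(B)=4Y(b)^2[1+O(\Lambda^{-1})]$, and
\[
\Theta(B)\leq\Lambda+\tfrac34\ln\Lambda+C .
\]
For large $\Lambda$ this is smaller than the lower bound \eqref{one}.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
Fix $b$, $B$ and $\kappa$ as in Lemma \ref{Two}, and let $\e^{-2}=16\pi\kappa R$. We identify $\dom_R$ with $\mathbb A_R=\{R<|z|<1\}$ through $T$, and $\mathbb A_R$ with $\cyl_L$ through $z=e^{t-L+i\theta}$.

Let $w\in\J$, so that $|a_n^\pm|\leq1$. In \eqref{Four} the modes $n\geq2$ contribute $O(R^2)$. The mode $n=1$ contributes
\[
-\frac{4\pi R}{1+R}\,\mu_1+\frac{2\pi R}{1-R^2}|a_1^+-a_1^-|^2=-4\pi R\,\mathrm{Re}\big(a_1^+\overline{a_1^-}\big)+O(R^2).
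\]
Hence, uniformly in $w$,
\begin{equation}\label{expand}
G_\e(w)=X(w)+4\pi R\left[\kappa\int_{\mathbb A_R}|T'|^2(1-|w|^2)^2-\mathrm{Re}\big(a_1^+\overline{a_1^-}\big)\right]+O(R^2).
\end{equation}
Here $X(w)$ collects the term in $w-\hat w$ and the modes $n\leq0$. It satisfies
\begin{equation}\label{X}
X(w)\geq\frac12\int|\n(w-\hat w)|^2+\frac\pi{2L}|a_0^+-a_0^-|^2+2\pi\sum_{n<0}|n|\mu_n ,
\end{equation}
and it vanishes when the right-hand side does. Let $w^+$ be the harmonic extension to $\D$ of the trace of $w$ on $\{|z|=1\}$. By the maximum principle,
\begin{equation}\label{hole}
|\hat w-w^+|\leq2\ln|z|/\ln R\qquad\text{in }\mathbb A_R .
\end{equation}

\noindent\textbf{Step 1.} Upper bound for $g_\e(2,1)$.

Let $F=B\circ T$, so that $\Gamma(B)=|F'(0)|(1-|F(0)|^2)$. Choose an automorphism $M$ of $\D$ with $M(0)=F(0)$ and $F'(0)\overline{M'(0)}=\Gamma(B)$. Let $w$ be harmonic in $\mathbb A_R$, with $w(e^{i\theta})=F(e^{i\theta})$ and $w(Re^{i\theta})=M(e^{i\theta})$. Then $w\in\J_{2,1}$, $X(w)=0$ and $|w|\leq1$. By \eqref{hole}, $w\to F$ pointwise in $\D\setminus\{0\}$ as $R\to0$. So \eqref{expand} gives
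\begin{equation}\label{upper}
\limsup_{R\to0}\frac{g_\e(2,1)}{4\pi R}\leq\kappa\Pi(B)-\Gamma(B)<0 .
\end{equation}

\noindent\textbf{Step 2.} Lower bound for $g_\e(1,1)$.

Take any sequence $R\to0$, and $w_R\in\J_{1,1}$ with $G_\e(w_R)\leq g_\e(1,1)+R^2\leq R^2$. By \eqref{expand}, $X(w_R)=O(R)$. Since $\sum n|a_n^\pm|^2=1$, we deduce from \eqref{X} that
\[
\sum_{n<0}|n||a_n^\pm|^2=O(R),\qquad\sum_{n>0}n|a_n^\pm|^2=1+O(R),\qquad|a_0^+-a_0^-|^2=O(RL)\to0 .
\]
The two traces are thus bounded in $H^{1/2}$. Along a subsequence they converge in $L^2$ to the boundary values of inner functions $F^\pm$, with Dirichlet integrals $\int_\D|(F^\pm)'|^2\leq\pi$ and with $F^+(0)=F^-(0)$.

An inner function with finite Dirichlet integral is a finite Blaschke product, and that integral is $\pi$ times its degree. So $B^+=F^+\circ T^{-1}$ is a constant of modulus one or an automorphism of $\D$. In both cases $\kappa\Pi(B^+)\geq\Gamma(B^+)$. By the Schwarz--Pick lemma applied to $F^-$,
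\[
\lim|a_1^+a_1^-|\leq|(F^+)'(0)|\,(1-|F^+(0)|^2)=\Gamma(B^+).
\]
Extended by zero, $w_R-\hat w_R$ tends to $0$ in $H^1_0(\D)$. With \eqref{hole}, this shows that $w_R\to F^+$ almost everywhere, along a further subsequence. By \eqref{expand} and Fatou's lemma, $\liminf G_\e(w_R)/(4\pi R)\geq\kappa\Pi(B^+)-\Gamma(B^+)\geq0$. As the initial sequence was arbitrary,
\begin{equation}\label{lower}
\liminf_{R\to0}\frac{g_\e(1,1)}{4\pi R}\geq0 .
\end{equation}

\noindent\textbf{Step 3.} Conclusion.

By Proposition \ref{Known}.2, $g_\e(2,0)=0$. By \eqref{upper} and \eqref{lower}, $g_\e(2,1)<\min\{g_\e(1,1),g_\e(2,0)\}$ for all small $R$. By \eqref{crit}, $m_\e(2,1)$ is attained. \qed

\section{Comments and open questions}

In Theorem \ref{T4} the outer disc is fixed, and $\e=(16\pi\kappa R)^{-1/2}$ is as large as we wish. So the threshold $\e_0(\dom)$ of Theorem \ref{T1} is unbounded even among subdomains of the unit disc.

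We did not try to optimize the constant $C_0$ of Theorem \ref{T3}, and we do not know whether one can take $C_0=\pi$. In the range $(2p-1)\pi\leq\capa(\dom)<2p\pi$, Theorem \ref{T2} gives existence of a minimizer of degrees $(p,p)$ for all $\e$. Its uniqueness for all $\e$ follows from Theorem \ref{T3} when $(2p-1)\pi\geq C_0$, and remains open for the finitely many other values of $p$.

The construction of Section \ref{S6} uses in an essential way that the hole is close to $\p\Omega$. We do not know whether a thick \emph{concentric} annulus can carry a minimizer with $p\neq q$ for an intermediate value of $\e$. It would also be interesting to know which pairs of different positive degrees, besides $(2,1)$, are attained for some domain and some $\e$.

\end{document}
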